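\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{restatedtheorem}{Theorem}
\newtheorem*{citedtheorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{algorithm}{Algorithm}

\newcommand{\NP}{\ensuremath{\mathbf{NP}}}
\newcommand{\Po}{\ensuremath{\mathbf{P}}}
\newcommand{\BPP}{\ensuremath{\mathbf{BPP}}}
\newcommand{\APX}{\ensuremath{\mathbf{APX}}}
\newcommand{\bez}{\mathrm{B\acute ez}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\I}{\boldsymbol I}

\begin{document}
\title{The Approximation Threshold for Minimal\\
Multi-Homogeneous B\'ezout Numbers is $(e^2/2)^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every partition of the variables of a system of $n$ polynomial
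equations in $n$ unknowns yields a multi-homogeneous B\'ezout
number, which bounds the number of isolated roots. Malajovich and
Meer showed that the least of these numbers is $\NP$-hard to
approximate within any constant factor.

We prove that it is $\NP$-hard to approximate within $c^n$, for
every $c<e^2/2=3.6945\ldots$ This holds even if all equations have
the same support and consist of square-free monomials of bounded
degree.

The constant cannot be increased unless $\Po=\NP$. We give a
deterministic polynomial time algorithm which, for arbitrary
supports, finds a partition within a factor $(e^2/2)^n$ of the
optimum.
\end{abstract}

\section{Introduction}

Multi-homogeneous B\'ezout numbers estimate the number of roots of
a polynomial system from its degrees in several groups of
variables. They also count the paths followed by a
multi-homogeneous homotopy~\cite{MS,LI}, so the cost of that method
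depends directly on how the variables are grouped.

The grouping can matter a great deal. Suppose that $n$ equations
have degree $d$ in $z_1$ and degree one in $z_2,\dots,z_n$ jointly.
The product of the total degrees may be $(d+1)^n$. Placing $z_1$ in
a group of its own gives the bound $nd$.

\medskip

We study the problem of choosing the groups. {\em Given finite
non-empty sets $A_1,\dots,A_n\subset\mathbb N^n$, find a partition
of the variables that minimizes the multi-homogeneous B\'ezout
number of the system}
\begin{equation}\label{eq:system}
f_i(z)=\sum_{\alpha\in A_i} f_{i\alpha}\,
z_1^{\alpha_1}\cdots z_n^{\alpha_n}=0,\qquad i=1,\dots,n,
\end{equation}
{\em whose coefficients $f_{i\alpha}$ are non-zero.}

Li and Bai~\cite{LB} proposed a local search heuristic and
conjectured that the problem is $\NP$-hard. Malajovich and
Meer~\cite{MM} proved more: no constant factor can be guaranteed in
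polynomial time unless $\Po=\NP$, even when $A_1=\dots=A_n$. They
obtain a gap of $4/3$ from graph coloring and amplify it by taking
cartesian powers of the support. The $l$-th power of $A$ has
$(\#A)^l$ elements, so their reduction is polynomial only for
bounded $l$. We know of no later improvement of their factor, and
of no earlier algorithm with a guarantee of the form $C^n$.

\medskip

Our two results, made precise in Section~\ref{sec:bezout},
determine the best possible factor up to $e^{o(n)}$.

\begin{theorem}\label{th:A}
For every $c<e^2/2$, approximating the minimal multi-homogeneous
B\'ezout number within a factor $c^n$ is $\NP$-hard, already for
systems with a single common support.
\end{theorem}

\begin{theorem}\label{th:B}
For arbitrary supports, a partition whose B\'ezout number is at
most $(e^2/2)^n$ times the minimum can be found in deterministic
polynomial time.
\end{theorem}

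The constant enters both proofs through the identity
\begin{equation}\label{eq:constant}
1+\min_{L>0}\left(\frac L2-\log L\right)=2-\log 2 ,
\end{equation}
where $\log$ is the natural logarithm. Roughly speaking, a good
partition sorts the variables along a logarithmic scale. A factor
$e$ per variable is lost because the right positions on this scale
are hard to find. A further factor $e^{L/2}/L$ is lost when the
scale is cut into intervals of length $L$, and the best length is
$L=2$.

\section{Background and Statement of Main Results}

\subsection{B\'ezout numbers}\label{sec:bezout}

Write $[n]=\{1,\dots,n\}$. The degree of $f_i$ in a set
$S\subseteq[n]$ of variables is
\[
d_i(S)=\max_{\alpha\in A_i}\sum_{l\in S}\alpha_l .
\]
For a partition $\I=(I_1,\dots,I_p)$ of $[n]$ into non-empty
groups, put $a_j=\#I_j$ and $d_{ij}=d_i(I_j)$. The B\'ezout number
$\bez(\I)$ is the coefficient of $\prod_j\zeta_j^{a_j}$ in
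$\prod_i\sum_j d_{ij}\zeta_j$. It bounds the number of isolated
roots of~(\ref{eq:system}) in $\mathbb C^n$, see~\cite{MS}. We set
\[
\mu=\min_{\I}\bez(\I).
\]
(In~\cite{MM}, $a_j$ is lowered by one if the system is already
homogeneous in the $j$-th group. We count affine roots and always
take $a_j=\#I_j$. The conventions agree when the equations have
constant terms and every variable occurs, as in all our hard
instances.)

If $j(l)$ denotes the group containing $l$, expanding the product
gives
\begin{equation}\label{eq:per}
\bez(\I)=\frac{\per\bigl(d_{i,j(l)}\bigr)_{i,l\in[n]}}{\prod_j a_j!}.
\end{equation}
When all supports are equal we write $d$ for $d_i$, and
(\ref{eq:per}) becomes
\begin{equation}\label{eq:unmixed}
\bez(\I)=n!\,\prod_j\frac{d(I_j)^{a_j}}{a_j!}.
\end{equation}

We work in the Turing model. Supports are given as lists of
vectors with entries in binary. For fixed $c>1$ there are two
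natural tasks.

\begin{problem}[Finding a partition]\label{prob:find}
Given the supports, find $\I$ with $\bez(\I)\le c^n\mu$.
\end{problem}

\begin{problem}[Estimating the minimum]\label{prob:est}
Given supports with $\mu>0$, find a number $X$ with
$c^{-n}X<\mu<c^nX$.
\end{problem}

Problem~\ref{prob:est} is the approximation problem of~\cite{MM},
with the constant factor replaced by $c^n$.

\begin{restatedtheorem}[restated]
For every $1<c<e^2/2$ there is an integer $\Delta$ for which the
following is $\NP$-hard. Given a rational $B>0$ and a common
support $A\subseteq\{0,1\}^n$ of total degree at most $\Delta$,
containing $0$ and all unit vectors, distinguish $\mu\le B$ from
$\mu>c^nB$.
\end{restatedtheorem}

\begin{restatedtheorem}[restated]
There is a deterministic polynomial time algorithm which, given
$A_1,\dots,A_n$, returns a partition $\I$ and a rational $B$ with
\[
\mu\le\bez(\I)\le B\le(e^2/2)^n\mu .
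\]
\end{restatedtheorem}

\begin{corollary}\label{cor:threshold}
Assume $\Po\ne\NP$. Problem~\ref{prob:find} is solvable in
polynomial time if and only if $c\ge e^2/2$.
Problem~\ref{prob:est} is solvable in polynomial time if
$c>e/\sqrt2$, and is not if $c<e/\sqrt2$. The same statements hold
for systems with a common support.
\end{corollary}

\begin{proof}
For a common support, (\ref{eq:unmixed}) can be evaluated in
polynomial time. Hence a solution of Problem~\ref{prob:find}
decides the gap problem of Theorem~\ref{th:A}. If $c<c'<e/\sqrt2$
with $c'$ rational, a solution $X$ of Problem~\ref{prob:est}
distinguishes $\mu\le B$ from $\mu>(c')^{2n}B$, by comparison with
$(c')^nB$. The positive statements follow from Theorem~\ref{th:B}.
For Problem~\ref{prob:est}, return $B/(c')^n$ with a rational
$c'\in(e/\sqrt2,c)$.
\end{proof}

The degree $\Delta$ in our proof grows as $c$ approaches $e^2/2$.
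An exponential gap, with an unspecified base, is present already
in degree two (Proposition~\ref{prop:quadrics}).

\subsection{Other bounds and related methods}

The mixed volume of the supports gives a finer root
count~\cite{BERN}. Gurvits~\cite{GUR} approximates mixed volumes
within a simply exponential factor by means of polynomial
capacity. For a {\em given} partition, (\ref{eq:per}) shows that
evaluating $\bez(\I)$ includes the $\mathbf{\#P}$-hard problem of
computing a permanent~\cite{VAL}. It also shows that the matrix
scaling algorithm of Linial, Samorodnitsky and
Wigderson~\cite{LSW} estimates $\bez(\I)$ within about $e^n$.
These results do not optimize over partitions. We do use their
idea of combining scaling with the van der Waerden inequality, in
Lemma~\ref{lem:scaling}.

The logarithm of~(\ref{eq:unmixed}) resembles the objective of
minimum entropy set cover, for which Cardinal, Fiorini and
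Joret~\cite{CFJ} proved a tight additive bound of $\log e$.
Lemma~\ref{lem:target} below is a weighted relative of their
greedy analysis. Cutting a geometric scale at a random offset, as
in Lemma~\ref{lem:round}, is a familiar device, used for instance
in~\cite{GK}. The convergence proof in Section~\ref{sec:descent}
adapts the usual distance argument for subgradient
methods~\cite{SHOR}.

Our reduction starts from a hypergraph coloring theorem of
Guruswami and Lee~\cite{GL}, stated in Section~\ref{sec:reduction}.

\subsection{Probabilistic algorithms and approximation classes}

The reduction is deterministic, so the probabilistic lower bound
of~\cite{MM} improves in the same way.

\begin{corollary}
Unless $\NP\subseteq\BPP$, no probabilistic polynomial time
algorithm with success probability at least $2/3$ solves
Problem~\ref{prob:find} for some $c<e^2/2$, or
Problem~\ref{prob:est} for some $c<e/\sqrt2$.
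\end{corollary}

The instances of Theorem~\ref{th:A} have size $n^{O(1)}$. Thus,
unless $\Po=\NP$, the minimization problem for a common support
lies outside poly-$\APX$, the class of problems approximable
within a polynomial in the input size (see~\cite{AUS}). The result
of~\cite{MM} excluded it from $\APX$.

\section{Proof of the Main Theorems}

\subsection{From hypergraphs to systems of equations}
\label{sec:reduction}

A set of vertices of a hypergraph is {\em independent} if it
contains no edge.

\begin{citedtheorem}[Guruswami and Lee~\cite{GL}]
Fix integers $Q,k\ge2$ and $\varepsilon>0$. Given a $Qk$-uniform
hypergraph $\mathcal H=(V,E)$, it is $\NP$-hard to distinguish
between the following cases.
\begin{itemize}
\item[] {\bf Yes:} There is a coloring $\chi:V\to[k]$ in which
every color occurs at least $Q-1$ times in every edge.
\item[] {\bf No:} No set of at least $\varepsilon\#V$ vertices is
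independent.
\end{itemize}
\end{citedtheorem}

(Vertex weights can be removed as usual, by cloning vertices in
proportion to their weights and taking all lifts of the edges.)
It is important for us that $\varepsilon$ may be chosen after $Q$
and $k$.

Fix an integer $b\ge2$. We define the constants
\[
\sigma=1-\frac1b,\qquad \tau=-\log\sigma,\qquad M=b^2,\qquad
k=b^M,\qquad Q=bk,
\]
\[
\Delta=Qk^2,\qquad \eta=\frac1{4\Delta},\qquad
\delta=\frac{\eta}{4M^2},\qquad \varepsilon=\frac\delta2 .
\]
Note that $1/b\le\tau\le2/b$, and that
\[
W_t=k\sigma^t,\qquad 0\le t\le M,
\]
are positive integers. Fix also an integer $R\ge2k/\delta$ so
large that $\log(ea)\le a/b$ for all $a\ge\eta R$.

Let $\mathcal H$ be an instance with these values of
$Q,k,\varepsilon$. Our variables are indexed by the triples
\[
(u,v,r)\in\{0,\dots,M-1\}\times V\times[R].
\]
We call $u$ the {\em layer} of the variable, and call the variable
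a {\em clone} of $v$. Each layer has $N=R\,\#V$ variables, and
$n=MN$.

The support $A(\mathcal H)$ consists of the constant monomial, the
$n$ linear monomials, and the following square-free monomials.
Choose a layer $u$ and an edge of $\mathcal H$. For each vertex of
that edge choose $W_u$ of its clones in layer $u$, and multiply
all the chosen variables. Such a monomial has degree
$QkW_u=\Delta\sigma^u\le\Delta$. There are at most a constant times
$\#E$ of them, so $A(\mathcal H)$ can be computed in polynomial
time.

We shall compare $\mu$ with the rational number
\[
B_0=n!\prod_{u=0}^{M-1}p_u^N,\qquad\text{where}\quad
p_s=\frac{\Delta\sigma^s}{bN}\quad(0\le s\le M).
\]

\subsection{An exponential gap between B\'ezout numbers}

\begin{lemma}\label{lem:yes}
In the Yes case, $\mu\le B_0\,e^{4n/b}$.
\end{lemma}

\begin{proof}
Let $\chi$ be a coloring as in the Yes case. Each color occurs at
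most $Qk-(k-1)(Q-1)<Q+k=(1+1/b)Q$ times in an edge. This remains
true if the colors are shifted cyclically, and we apply a
uniformly random cyclic shift.

The {\em depth} of a color $x\in[k]$ is the largest $t\le M$ with
$x\le W_t$. There are $W_t$ colors of depth at least $t$. For
$t<M$ there are $W_t/b$ colors of depth exactly $t$. Place the
variable $(u,v,r)$ in the group $I_s$, where
\[
s=\min\{M,\ u+\operatorname{depth}\chi(v)\}.
\]

Let $s<M$. A monomial built from an edge in layer $u$ has degree
zero in $I_s$ if $u>s$. Otherwise its degree in $I_s$ is at most
\[
(Q+k)\,\frac{W_{s-u}}{b}\,W_u=(1+1/b)\,Np_s .
\]
Similarly, its degree in $I_M$ is at most
$(Q+k)W_{M-u}W_u=(1+1/b)\,bNp_M$. The linear monomials also obey
these bounds, since $Np_s=QkW_s/b\ge1$. Therefore
\[
\sum_{s=0}^M\frac{d(I_s)}{p_s}\le(1+1/b)(M+b)N=(1+1/b)^2n .
\]
Apply the inequality $d^a/a!\le p^ae^{d/p}$ to each non-empty
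group, with $p=p_s$. Since $\log p_s=\log p_u-\tau(s-u)$, formula
(\ref{eq:unmixed}) yields
\begin{equation}\label{eq:yes}
\log\frac{\bez(\I)}{B_0}\le(1+1/b)^2n-\tau\sum_{(u,v,r)}(s-u).
\end{equation}

The color of each vertex is uniformly distributed. For a variable
in layer $u$, the expectation of $s-u$ is thus
\[
\sum_{t=1}^{M-u}\sigma^t=(b-1)(1-\sigma^{M-u}).
\]
As $\sum_{u<M}\sigma^{M-u}\le b$, the sum in~(\ref{eq:yes}) has
expectation at least $N(b-1)(M-b)=bn(1-1/b)^2$. Using
$\tau\ge1/b$, we find a shift for which the right-hand side
of~(\ref{eq:yes}) is at most $(1+1/b)^2n-(1-1/b)^2n=4n/b$.
\end{proof}

\begin{lemma}\label{lem:no}
In the No case, $\mu\ge B_0\,(e^{2-5/b}/2)^n$.
\end{lemma}

\begin{proof}
Let $S$ be a set of $a\ge1$ variables, $a_u$ of which lie in layer
$u$. We claim that
\begin{equation}\label{eq:no}
\log\frac{d(S)^a}{a!}\ge\sum_ua_u\log p_u
+a\left(2-\log2-\frac5b\right).
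\end{equation}
The lemma follows by summing~(\ref{eq:no}) over the groups of a
partition.

\medskip
{\bf Case 1:} $a\le\eta N$. Since $d(S)\ge1$, the left-hand side
is at least $-a\log a\ge a\log(4\Delta/N)$. Now $p_u\le\Delta/N$
and $\log4>2-\log2$, which gives~(\ref{eq:no}).

\medskip
{\bf Case 2:} $a>\eta N$. Some layer has $a_u\ge\delta N$, because
$M\delta<\eta$. Let $u_0$ be the first such layer. Let $V'$ be the
set of vertices having at least $k$ clones from layer $u_0$ in
$S$. Then
\[
\delta R\,\#V\le a_{u_0}\le R\,\#V'+k\,\#V,
\]
so $\#V'\ge\varepsilon\#V$ and $V'$ contains an edge. Since
$W_{u_0}\le k$, the set $S$ contains all the variables of a
monomial of degree $\Delta\sigma^{u_0}=bNp_{u_0}$. Hence
\begin{equation}\label{eq:degree}
a\log d(S)\ge\sum_ua_u\log(bNp_u)+\tau\sum_ua_u(u-u_0).
\end{equation}

At most $M\delta N$ elements of $S$ lie in layers before $u_0$.
Their contribution to the last sum is at least
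$-M^2\delta N\ge-a/4$. List the other $a'\ge a-M\delta N$ elements
by increasing layer. The $t$-th of them has
$u-u_0\ge\lfloor(t-1)/N\rfloor\ge t/N-1$, so their contribution is
at least
\[
\frac{(a')^2}{2N}-a\ \ge\ \frac{a^2}{2N}-aM\delta-a .
\]
Altogether, $\sum_ua_u(u-u_0)\ge a^2/(2N)-2a$. With $L=a/(bN)$,
the last term of~(\ref{eq:degree}) is therefore at least
$a(L/2-4/b)$.

Finally, $a\ge\eta R$, so
$\log a!\le a\log a-a+\log(ea)\le a\log a-a+a/b$. We obtain
\[
\log\frac{d(S)^a}{a!}\ge\sum_ua_u\log p_u
+a\left(1+\frac L2-\log L-\frac5b\right),
\]
and~(\ref{eq:no}) follows from~(\ref{eq:constant}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:A}]
Choose $b$ with $c<e^{2-9/b}/2$, and then a rational
$c_1>e^{4/b}$ with $cc_1<e^{2-5/b}/2$. Map $\mathcal H$ to the
support $A(\mathcal H)$ and the number $B=c_1^nB_0$. Both are
computable in polynomial time. Lemma~\ref{lem:yes} gives
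$\mu\le B$ in the Yes case, and Lemma~\ref{lem:no} gives
$\mu>c^nB$ in the No case.
\end{proof}

\subsection{A gap for quadratic systems}

If the value of the base is not a concern, a shorter argument
works in degree two.

\begin{proposition}\label{prop:quadrics}
For some $c>1$, the statement of Theorem~\ref{th:A} holds with
$\Delta=2$.
\end{proposition}

\begin{proof}
There are rationals $0<\beta_1<\beta_2<1$ for which it is
$\NP$-hard to distinguish graphs on $\nu$ vertices having a vertex
cover of size at most $\beta_1\nu$ from those whose vertex covers
all have size at least $\beta_2\nu$, see~\cite{HAS}. By taking
disjoint copies we may assume that these two numbers are integers.
Fix an integer $\lambda\ge2$ with
$(\lambda-1)^{\beta_2-\beta_1}>4$ and $e\lambda\le2^{\lambda/4}$.
Add isolated vertices until there are $n=\lambda\nu$ vertices. Let
the support consist of $1$, all $z_v$, and $z_vz_w$ for each edge
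$vw$.

In the first case, a cover of size $\beta_1\nu$ and its complement
form a partition showing that
$\mu\le B:=2^\nu\binom n{\beta_1\nu}$.

In the second case, consider any partition. If a group of size at
least $n/2$ contains an edge, then $\bez(\I)\ge2^{n/2}$. If such a
group contains no edge, its complement is a cover, and
$\bez(\I)\ge\binom n{\beta_2\nu}$. If all groups are smaller than
$n/2$, some union of groups has size $t\in[n/4,n/2]$, and
$\bez(\I)\ge\binom nt\ge2^{n/4}$. Since
$\binom n{\beta_2\nu}\le(e\lambda)^\nu\le2^{n/4}$, we conclude
that
\[
\mu\ge\binom n{\beta_2\nu}
\ge(\lambda-1)^{(\beta_2-\beta_1)\nu}\binom n{\beta_1\nu}
>2^\nu B .
\]
So we may take $c=2^{1/\lambda}$.
\end{proof}

\subsection{From weights to partitions}\label{sec:weights}

We turn to Theorem~\ref{th:B}. The supports are arbitrary from now
on, and the notation of the reductions is no longer in force.

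Consider the bipartite graph of pairs $(i,l)$ with
$d_i(\{l\})>0$. If it has no perfect matching, the partition into
singletons has B\'ezout number zero by~(\ref{eq:per}). If it has
one, all the permanents in~(\ref{eq:per}) are positive. We assume
the latter, so that $\mu\ge1$ and $d_i([n])\ge1$ for all $i$. Put
\[
D=\max_id_i([n]),\qquad
\Lambda=3n^2\lceil\log_2(2nD)\rceil,\qquad K=8n\Lambda,
\]
\[
H=6n^2K+1,\qquad \omega=1-\frac1H,\qquad \theta=-\log\omega .
\]
The integers $\Lambda$, $K$ and $H$ are bounded by a polynomial in
the input size, and $1/H\le\theta\le1/(H-1)$.

A vector $m\in\mathbb Z^n$ assigns the weight $\omega^{m_l}$ to
the variable $z_l$. Define the level sets $S_t=\{l:m_l\le t\}$ and
\[
G_i(m)=\frac1H\sum_{t\in\mathbb Z}\omega^t\,d_i(S_t)>0,\qquad
\Phi(m)=\sum_i\log G_i(m)+\theta\sum_lm_l .
\]
Thus $G_i(m)$ is the Choquet integral of the weights with respect
to $d_i$.

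For $s\in\{0,\dots,2H-1\}$, let $\bar m_l$ be the least integer
that is at least $m_l$ and congruent to $s$ modulo $2H$. Let
$\I(m,s)$ be the partition of the variables according to the value
of $\bar m_l$. Give its $j$-th group the weight
$\zeta_j=\omega^{\bar m_l}$, for $l\in I_j$, and put
\[
U(m,s)=\frac{\prod_i\sum_jd_{ij}\zeta_j}{\prod_j\zeta_j^{a_j}} .
\]

\begin{lemma}\label{lem:round}
For all $m$ and $s$ we have $\bez(\I(m,s))\le U(m,s)$. For every
$m$ there is an $s$ with
\[
\log U(m,s)\le\Phi(m)+n(1-\log2)+\frac14 .
\]
\end{lemma}

\begin{proof}
The numerator of $U$ is a polynomial in the $\zeta_j$ with
non-negative coefficients, and $\bez(\I)\prod_j\zeta_j^{a_j}$ is
one of its terms. This proves the first statement.

Now choose $s$ uniformly at random. The group on which
$\bar m_l=t$ is contained in $S_t$, so
\[
\sum_jd_{ij}\zeta_j\le\sum_{t\equiv s\ (\mathrm{mod}\ 2H)}
\omega^td_i(S_t).
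\]
The right-hand side has expectation $G_i(m)/2$. By concavity, the
logarithm of the numerator of $U$ has expectation at most
$\sum_i\log G_i(m)-n\log2$.

Each $\bar m_l-m_l$ has expectation $H-1/2$. Hence
$-\sum_ja_j\log\zeta_j=\theta\sum_l\bar m_l$ has expectation
\[
\theta\sum_lm_l+n\theta\Bigl(H-\frac12\Bigr)
\le\theta\sum_lm_l+n+\frac n{2(H-1)} .
\]
The last term is less than $1/4$. Add the two estimates.
\end{proof}

\subsection{Closing the gap}

It remains to find weights for which $\Phi$ is small. To do so,
each equation distributes one unit among the variables, and a
variable's weight is lowered or raised according to whether it
receives more or less than one unit in total.

Given $m$, let $\alpha^{i,t}$ be the first vector in the list
$A_i$ at which the maximum defining $d_i(S_t)$ is attained. Set
\[
P_{il}=\frac1{H\,G_i(m)}\sum_{t\ge m_l}\omega^t\alpha^{i,t}_l,
\qquad g_l(m)=\sum_iP_{il}-1 .
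\]

\begin{lemma}\label{lem:P}
For each $i$, the numbers $P_{il}$ are non-negative and sum to
one. For every non-empty $S\subseteq[n]$,
\begin{equation}\label{eq:tail}
G_i(m)\sum_{l\in S}P_{il}\le d_i(S)\,\max_{l\in S}\omega^{m_l}.
\end{equation}
Moreover, $-1\le g_l\le n-1$ and $\|g\|_2\le n$.
\end{lemma}

\begin{proof}
Exchanging the sums gives
\[
G_i(m)\sum_{l\in S}P_{il}
=\frac1H\sum_t\omega^t\sum_{l\in S\cap S_t}\alpha_l^{i,t}.
\]
For $S=[n]$ the inner sum is $d_i(S_t)$, which proves the first
statement. In general the inner sum is at most $d_i(S)$, and it
vanishes for $t<t_0=\min_{l\in S}m_l$. Since
$\frac1H\sum_{t\ge t_0}\omega^t=\omega^{t_0}$, we
get~(\ref{eq:tail}). Finally, the numbers $g_l+1$ are non-negative
and sum to $n$. Hence $g_l\le n-1$ and
$\|g\|_2^2=\sum_l(g_l+1)^2-n\le n^2$.
\end{proof}

\begin{algorithm}\label{alg}
The input is $A_1,\dots,A_n$.
\begin{enumerate}
\item If the bipartite graph of Section~\ref{sec:weights} has no
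perfect matching, return the partition into singletons and $B=0$.
\item Put $m^{(0)}=0$. For $r=0,\dots,H\Lambda$, compute
\[
m^{(r+1)}=m^{(r)}+\bigl\lfloor K\,g(m^{(r)})\bigr\rfloor ,
\]
rounding each coordinate down.
\item Among all $0\le r\le H\Lambda$ and $0\le s<2H$, find a pair
minimizing $U(m^{(r)},s)$. Return $\I(m^{(r)},s)$ and
$B=U(m^{(r)},s)$.
\end{enumerate}
\end{algorithm}

The function $\Phi$ need not be convex, and we do not claim that
step 2 approaches its minimum. The following weaker property is
enough. Its proof is given in Section~\ref{sec:descent}.

\begin{proposition}\label{prop:descent}
For some $r\le H\Lambda$,
\[
\Phi(m^{(r)})\le\log\mu+n-\frac14 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:B}]
By Proposition~\ref{prop:descent} and Lemma~\ref{lem:round}, the
output satisfies $\bez(\I)\le B$ and
$\log B\le\log\mu+n(2-\log2)$.

Each iteration changes a coordinate of $m$ by at most $Kn$. So all
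exponents $m_l$ and $\bar m_l$ are polynomially bounded in absolute
value, and the corresponding powers of $\omega$ are rationals of
polynomial bit size. We have $S_t=\emptyset$ for $t<\min_lm_l$ and
$S_t=[n]$ for $t\ge\max_lm_l$. Each series defining $G_i$ or
$P_{il}$ therefore consists of polynomially many terms and a
geometric tail. Thus $g$ and $U$ can be computed exactly in
polynomial time, and they are computed polynomially many times.
\end{proof}

\section{Proof of Proposition \ref{prop:descent}}
\label{sec:descent}

Throughout this section, $\I$ is an optimal partition, with group
sizes $a_j$ and degrees $d_{ij}$. We attach to it a finite set of
target points. As long as $\Phi$ is too large, each iteration will
reduce the distance to the {\em farthest} target.

We use two classical results. By Sinkhorn's theorem~\cite{SINK},
a square matrix with positive entries can be made doubly
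stochastic by multiplying its rows and columns by positive
numbers. By the van der Waerden inequality, proved by
Egorychev~\cite{EGO} and Falikman~\cite{FAL}, a doubly stochastic
$n\times n$ matrix has permanent at least $n!/n^n$. Put
\[
\Phi^*=\log\mu+n-\frac34 .
\]

\begin{lemma}\label{lem:scaling}
There are numbers $\zeta_j>0$ with
$|\log\zeta_j|\le\log(4n)+n\log(nD)$ such that
\[
\sum_i\log\sum_jd_{ij}\zeta_j-\sum_ja_j\log\zeta_j
+\sum_j\log\frac{a_j^{a_j}}{a_j!}\le\Phi^* .
\]
\end{lemma}

\begin{proof}
Let $\xi=\frac14(nD)^{-n}$ and $\tilde d_{ij}=\max(d_{ij},\xi)$.
Let $\tilde\mu$ be the coefficient of $\prod_j\zeta_j^{a_j}$ in
$\prod_i\sum_j\tilde d_{ij}\zeta_j$. It is a sum of at most $n^n$
products. A product that is affected by the change from $d$ to
$\tilde d$ is at most $\xi D^{n-1}$. Hence
$\tilde\mu\le\mu+\frac14\le\frac54\mu$.

Apply Sinkhorn's theorem to the matrix with entries
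$\tilde d_{i,j(l)}/a_{j(l)}$, and normalize the row factors $x_i$
to have sum one. The factor of a column $l\in I_j$ is then
\[
\zeta_j=\frac{a_j}{\sum_ix_i\tilde d_{ij}}\in[1/D,\ n/\xi].
\]
This gives the bound on $|\log\zeta_j|$. The row sums show that
$1/x_i=\sum_j\tilde d_{ij}\zeta_j$. As in~(\ref{eq:per}), the
unscaled matrix has permanent
$\tilde\mu\prod_ja_j!/a_j^{a_j}$. The van der Waerden inequality
therefore reads
\[
\frac{\prod_i\sum_j\tilde d_{ij}\zeta_j}{\prod_j\zeta_j^{a_j}}\
\prod_j\frac{a_j^{a_j}}{a_j!}\le\frac{n^n}{n!}\,\tilde\mu .
\]
To finish, use $d_{ij}\le\tilde d_{ij}$, $n^n/n!\le e^{n-1}$ and
$\log(5/4)\le1/4$.
\end{proof}

The factors $a_j^{a_j}/a_j!$ in this lemma must be retained to
obtain the sharp constant. They will be absorbed by the next
inequality, which is in the spirit of P\'olya's proof of
Carleman's inequality. For $1\le t\le a$, define
\[
\gamma_{a,t}=1-\frac1a-\sum_{s=t}^{a-1}
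\left(\frac1s-\log\Bigl(1+\frac1s\Bigr)\right).
\]

\begin{lemma}\label{lem:gamma}
We have $0\le\gamma_{a,1}\le\dots\le\gamma_{a,a}\le1$ and
$\sum_t\gamma_{a,t}=\log(a^a/a!)$. If $p_1,\dots,p_a\ge0$ and
$T_t=p_1+\dots+p_t$, then
\[
\sum_{t:\,p_t>0}p_t\log\frac{T_a}{T_t}
\le\sum_t\gamma_{a,t}\,p_t .
\]
\end{lemma}

\begin{proof}
The first statement follows from
$0\le\frac1s-\log(1+\frac1s)\le\frac1s-\frac1{s+1}$. For the
second,
\[
\sum_t\gamma_{a,t}=\sum_{s=1}^{a-1}s\log\Bigl(1+\frac1s\Bigr)
=\log\frac{a^a}{a!}.
\]

Summation by parts turns the left-hand side of the last statement
into $\sum_{s<a}T_s\log(T_{s+1}/T_s)$, where terms with $T_s=0$
are read as zero. Bounding the logarithm by its tangent at
$1+1/s$ gives
\[
T_s\log\frac{T_{s+1}}{T_s}\le
T_s\log\Bigl(1+\frac1s\Bigr)+\frac s{s+1}T_{s+1}-T_s ,
\]
which also holds when $T_s=0$. The sum of these bounds is
\[
\Bigl(1-\frac1a\Bigr)T_a
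-\sum_{s<a}\left(\frac1s-\log\Bigl(1+\frac1s\Bigr)\right)T_s
=\sum_t\gamma_{a,t}\,p_t .\qedhere
\]
\end{proof}

Fix numbers $\zeta_j$ as in Lemma~\ref{lem:scaling}. Choose an
enumeration $l_1,\dots,l_{a_j}$ of each group $I_j$, and define
$v\in\mathbb R^n$ by
\[
v_{l_t}=\gamma_{a_j,t}-\log\zeta_j .
\]
We call $v$ the {\em target} of these enumerations. All targets
have the same Euclidean norm. Their coordinates satisfy
$|v_l|\le3+2n\log(nD)$, so this norm is at most $\Lambda$.
Lemmas~\ref{lem:scaling} and~\ref{lem:gamma} show that every
target satisfies
\begin{equation}\label{eq:target}
\sum_i\log\sum_jd_{ij}\zeta_j+\sum_lv_l\le\Phi^* .
\end{equation}

\begin{lemma}\label{lem:target}
Let $m\in\mathbb Z^n$, $y=\theta m$ and $\kappa\ge0$. Suppose that
each group is enumerated so that $y_{l_s}\ge y_{l_t}-\kappa$
whenever $s\le t$. Then the corresponding target $v$ satisfies
\[
\langle g(m),\,y-v\rangle\le\Phi^*-\Phi(m)+n\kappa .
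\]
\end{lemma}

\begin{proof}
Fix an equation $i$, and write $G_i=G_i(m)$ and
$\pi_j=\sum_{l\in I_j}P_{il}$. Consider a group with $\pi_j>0$,
and put $T_t=P_{il_1}+\dots+P_{il_t}$. We
apply~(\ref{eq:tail}) to $\{l_1,\dots,l_t\}$. Since
$\omega^{m_l}=e^{-y_l}$, this gives
\[
G_iT_t\le d_{ij}\,e^{-y_{l_t}+\kappa}.
\]
In particular $d_{ij}>0$. For each $t$ with $P_{il_t}>0$, take
logarithms and multiply by $P_{il_t}$. Summing and using
Lemma~\ref{lem:gamma}, we obtain
\[
\sum_{l\in I_j}P_{il}(\log G_i+y_l-\kappa)
\le\pi_j\log\frac{d_{ij}}{\pi_j}
+\sum_t\gamma_{a_j,t}P_{il_t}.
\]
By the definition of $v$, this is the same as
\[
\sum_{l\in I_j}P_{il}(\log G_i+y_l-v_l-\kappa)
\le\pi_j\log\frac{d_{ij}\zeta_j}{\pi_j}.
\]
The $\pi_j$ sum to one. Adding over the groups and using the
concavity of the logarithm,
\[
\log G_i+\sum_lP_{il}(y_l-v_l)
\le\log\sum_jd_{ij}\zeta_j+\kappa .
\]
Now add over $i$, recall that $\sum_iP_{il}=g_l+1$, and
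apply~(\ref{eq:target}):
\[
\sum_i\log G_i+\sum_ly_l+\langle g,\,y-v\rangle
\le\Phi^*+n\kappa .
\]
The first two terms on the left add up to $\Phi(m)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:descent}]
For $y\in\mathbb R^n$, let $\rho(y)$ be the Euclidean distance
from $y$ to the farthest target. The function $\rho$ is
$1$-Lipschitz, and $\rho(0)\le\Lambda$. Put $\epsilon=K\theta$, so
that $\epsilon\le1/(6n^2)$.

Suppose that the proposition fails. Then
$\Phi(m^{(r)})>\Phi^*+\frac12$ for all $r\le H\Lambda$. Fix such
an $r$, write $y=\theta m^{(r)}$ and $g=g(m^{(r)})$, and assume
that $\rho(y)\le\Lambda$. We show that
\begin{equation}\label{eq:progress}
\rho(\theta m^{(r+1)})\le\rho(y)-\theta .
\end{equation}

Let $y'=y+\epsilon g$. Enumerate each group so that
$y'_{l_1}\ge y'_{l_2}\ge\cdots$, and let $v$ be the corresponding
target. The numbers $\gamma_{a,t}$ increase with $t$. By the
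rearrangement inequality, $v$ minimizes $\langle y',v\rangle$
among all targets. As the targets have equal norms,
$\rho(y')=\|y'-v\|_2$.

Two coordinates of $g$ differ by at most $n$. Hence these
enumerations satisfy the hypothesis of Lemma~\ref{lem:target} for
$y$, with $\kappa=\epsilon n$. It follows that
\begin{align*}
\rho(y')^2
&=\|y-v\|_2^2+2\epsilon\langle g,\,y-v\rangle
+\epsilon^2\|g\|_2^2\\
&\le\rho(y)^2+2\epsilon\Bigl(-\frac12+\epsilon n^2\Bigr)
+\epsilon^2n^2\\
&\le\rho(y)^2-\frac\epsilon2 .
\end{align*}
Since $\rho(y')\le\rho(y)\le\Lambda$, we get
\[
\rho(y)-\rho(y')\ge\frac{\epsilon}{4\Lambda}=2n\theta .
\]
The point $\theta m^{(r+1)}$ differs from $y'$ by less than
$\theta$ in each coordinate. So $\rho(\theta m^{(r+1)})$ exceeds
$\rho(y')$ by at most $\sqrt n\,\theta$, which
proves~(\ref{eq:progress}).

By induction, the assumption $\rho(y)\le\Lambda$ holds at every
step, and
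\[
\rho(\theta m^{(H\Lambda+1)})\le\Lambda-(H\Lambda+1)\theta<0,
\]
because $\theta\ge1/H$. This is impossible for a distance.
\end{proof}

\end{document}
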